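\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\p{\partial}
\def\e{\varepsilon}
\def\g{\gamma}
\def\gb{\bar\gamma}
\def\Der{\mathop{\rm Der}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}

\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}[prp]{Corollary}
\newtheorem{lma}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{rem}[prp]{Remark}

\begin{document}

\title{Yau numbers and discriminants of gradient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yau algebra, derivations, isolated singularities}
\subjclass[2020]{14B05, 32S05, 13N15}
\begin{abstract}
Yau and Zuo conjectured a sharp upper bound, in terms of the weights, for the
dimension of the Lie algebra of derivations of the moduli algebra of a weighted
homogeneous isolated singularity. We prove it for all polynomials in at most
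four variables and, in any number of variables, for all polynomials with at
most two distinct weights and for all sums of chains and loops. Among
homogeneous polynomials, only the Fermat polynomials attain the bound. In the
remaining cases we prove a weaker bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In $1982$, J. Mather and S. S.-T. Yau proved that an isolated hypersurface
singularity of given dimension is determined by a finite dimensional algebra,
its moduli algebra (see \cite{MY}). For a singularity defined by a weighted
homogeneous polynomial $f\in\C[x_1,\dots,x_n]$, this algebra is
$$
A=\C[x_1,\dots,x_n]\Big/
\Bigl(\frac{\p f}{\p x_1},\dots,\frac{\p f}{\p x_n}\Bigr).
$$
Its derivations form a Lie algebra $\Der(A)$, which Yau showed to be solvable
(see \cite{Y}). It is now called the Yau algebra of $f$, and its dimension
$\lambda(f)$ is the Yau number. C. Seeley and Yau used this Lie algebra in
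\cite{SY} to distinguish the members of families of simple elliptic
singularities; for the simple singularities, see \cite{EK}.

Suppose that $f$ has degree $1$ for weights $w_1\leq\dots\leq w_n$, normalized
so that $w_n\leq 1/2$. The dimension of $A$ depends only on the weights: it is
the Milnor number $\mu=\prod_i(1/w_i-1)$ (see \cite{MO}). There is no such
formula for the Yau number. For instance, that of $x^3+y^3+z^3+\tau xyz$ is $10$
for general $\tau$ and $12$ for $\tau=0$. In \cite{YZ}, Yau and H. Zuo stated
their \emph{sharp upper estimate conjecture}:
\begin{equation}\label{conj}
\lambda(f)\leq n\mu-\sum_{i=1}^n\prod_{j\neq i}\Bigl(\frac1{w_j}-1\Bigr)
=\mu\sum_{i=1}^n\frac{1-2w_i}{1-w_i}.
\end{equation}
Equality holds for the polynomials $x_1^{p_1}+\dots+x_n^{p_n}$. The conjecture
was proved in \cite{YZ} for binomials in two variables, and by N. Hussain, Yau
and Zuo in \cite{HYZ} for trinomials in three variables. These proofs compute
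$\lambda(f)$ from explicit normal forms. To our knowledge, (\ref{conj}) was not
known for arbitrary curves or surfaces, nor for arbitrary homogeneous
polynomials.

Our aim is to prove (\ref{conj}) without normal forms. The method is easiest to
see when $f$ is homogeneous of degree $d$. The gradient of $f$ is then a finite
map $\C^n\to\C^n$ of degree $\mu=(d-1)^n$. The norm of the Hessian determinant
under this map is a form $\Delta$ of degree $n(d-2)(d-1)^{n-1}$. It is also the
determinant of a matrix whose corank at the origin is $\lambda(f)$, so that
$$
\lambda(f)\leq n(d-2)(d-1)^{n-1}.
$$
This is exactly (\ref{conj}). In Proposition \ref{fermat}, we show that, for
$d\geq3$, equality holds only when $f$ is linearly equivalent to
$x_1^d+\dots+x_n^d$.

For general weights, $\lambda(f)$ is still at most the multiplicity of $\Delta$
at the origin, but this multiplicity can no longer be read from a degree. We
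estimate it by comparing $\Delta$ with the norms of smaller determinants, along
a path of monomial valuations. The symmetry of the Hessian matrix is essential
in this comparison. The outcome is Proposition \ref{main}: for every $f$ and
every $1\leq k\leq n-1$,
\begin{equation}\label{bound}
\frac{\lambda(f)}{\mu}\leq\frac{1-2w_1}{1-w_1}
+\sum_{j=2}^{k}\frac{1-2w_j}{1-w_k}
+\sum_{j=k+1}^{n-1}\frac{1-2w_j}{1-w_{n-1}}
+\frac{1-2w_n}{1-w_n}.
\end{equation}
The conjecture follows whenever $w_2,\dots,w_{n-1}$ take at most two values. In
particular, it holds for all curve, surface and threefold singularities, and in
every dimension when there are at most two distinct weights.

For arbitrary weights, Proposition \ref{criterion} proves (\ref{conj}) under a
condition on the varieties $\{\p f/\p x_{k+1}=\dots=\p f/\p x_n=0\}$. Corollary
\ref{invertible} applies it to all sums of chains and loops, which are the
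analogues in $n$ variables of the binomials and trinomials above. We do not
prove the conjecture in full: when $n\geq5$ and this condition fails, we obtain
only (\ref{bound}).

Three of the ideas that we use are classical. The description of a discriminant
as the determinant of a presentation matrix can be found in \cite{T} and
\cite{L}. The linearity of the fibres of a degenerate gradient map, which we
adapt in Lemma \ref{indep}, goes back to P. Gordan and M. Noether \cite{GN}.
Finally, the last step of the proof of Proposition \ref{fermat} uses the centre
of a form, due to D. K. Harrison \cite{H}.

\section{The Yau algebra associated to a polynomial}

\subsection{Derivations and the Hessian matrix}

Let $S=\C[x_1,\dots,x_n]$ and $f\in S$. We denote partial derivatives by
subscripts, so that $A=S/(f_1,\dots,f_n)$ and the Hessian matrix of $f$ is
$H=(f_{ij})$. A derivation of $A$ is determined by the images $\xi_j\in A$ of the
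$x_j$, which are subject only to the equations $\sum_jf_{ij}\xi_j=0$. Writing
$H_A$ for the endomorphism of $A^n$ induced by $H$, we thus have
\begin{equation}\label{kernel}
\Der(A)\simeq\ker H_A,\qquad \lambda(f)=\dim_\C\ker H_A.
\end{equation}

\subsection{Weights}

\begin{dfn}
The polynomial $f$ is \emph{admissible} if $A$ is finite dimensional and $f$ is
homogeneous of degree $1$ for rational weights
$0<w_1\leq\dots\leq w_n\leq1/2$ of the variables.
\end{dfn}

\begin{rem}
According to K. Saito \cite{S}, every weighted homogeneous isolated
hypersurface singularity has an admissible equation, whose weights are unique.
The normalization is needed in (\ref{conj}): the inequality fails for $xy+z^3$
with the weights $w$, $1-w$, $1/3$ as soon as $w\neq1/2$.
\end{rem}

From now on, $f$ is admissible. Except in Section \ref{homog}, degrees and
homogeneity refer to the weights. The degree of $f_i$ is $d_i=1-w_i$, and
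$$
d_1\geq\dots\geq d_n\geq 1/2\geq w_n.
$$
The $f_i$ vanish simultaneously only at the origin. By homogeneity and
compactness, there is therefore a constant $C$ such that, on $\C^n$,
\begin{equation}\label{growth}
\max_j|x_j|^{1/w_j}\leq C\max_i|f_i(x)|^{1/d_i}.
\end{equation}
For $0\leq k<n$, we will use the principal minor $q_k$ of $H$, which is
homogeneous of degree $D_k$, where
$$
q_k=\det(f_{ij})_{i,j>k},\qquad D_k=\sum_{j>k}(d_j-w_j)=\sum_{j>k}(1-2w_j).
$$

\section{Isolated singularities and the gradient map}

\subsection{The discriminant}

Put $t_i=f_i$ and $P=\C[t_1,\dots,t_n]\subset S$. The $t_i$ form a homogeneous
system of parameters of the Cohen--Macaulay ring $S$. Hence $P$ is a polynomial
ring, $q_0\neq0$, and $S$ is a free $P$-module of rank $\mu$. Any homogeneous
lift of a homogeneous basis of $A$ is a basis of this module.

The \emph{norm} $N(g)\in P$ of $g\in S$ is the determinant of the
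multiplication by $g$. If $g$ is nonzero and homogeneous, then so is $N(g)$, and
$\deg N(g)=\mu\deg g$. The same definition and the same formula apply after
adjoining graded indeterminates to $S$ and $P$. We call $\Delta=N(q_0)$ the
\emph{discriminant}.

\begin{prp}\label{corank}
The discriminant belongs to the ideal $(t_1,\dots,t_n)^{\lambda(f)}$ of $P$.
\end{prp}

\begin{proof}
Consider $H$ as a $P$-linear endomorphism of $S^n\simeq P^{n\mu}$. Over an
algebraic closure of the fraction field of $P$, the algebra $S$ becomes a product
of $\mu$ copies of the field. So the determinant of this endomorphism is the
product of the conjugates of $\det H$, which is $\Delta$. Its reduction modulo
$(t_1,\dots,t_n)$ is $H_A$. By (\ref{kernel}), after a constant change of basis,
$\lambda(f)$ columns of its matrix have all their entries in $(t_1,\dots,t_n)$.
\end{proof}

\subsection{Branches}

For $a\in\Q_{\geq0}^n$ and a nonzero $F\in P$, let $v_a(F)$ be the minimum of
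$\sum_ja_jm_j$ over the monomials $t^m$ of $F$. Let $K$ be an algebraic closure
of the field of rational functions $\C(c_1,\dots,c_n)$. Let $L$ be the field of
Puiseux series in $s$ over $K$, which is algebraically closed, and let $\ord$ be
its valuation. The substitution $t_j\mapsto c_js^{a_j}$ embeds $P$ in $L$, and
$\ord$ restricts to $v_a$.

This embedding has exactly $\mu$ extensions $\g:\C(x_1,\dots,x_n)\to L$, which
we call the \emph{$a$-branches}. The image of $N(g)$ in $L$ is $\prod_\g\g(g)$,
so that
\begin{equation}\label{sum}
v_a(N(g))=\sum_\g\ord\g(g).
\end{equation}
As $S$ is integral over $P$, we have $\ord\g(g)\geq0$ for $g\in S$. Taking
constant terms gives a morphism $\gb:S\to K$, the \emph{centre} of $\g$.

We say that $a$ has \emph{level} $k$ if $a_j=0$ for $j\leq k$ and $a_j>0$ for
$j>k$. Let
$$
V_k=\{f_{k+1}=\dots=f_n=0\}\subset\C^n.
$$
This scheme has pure dimension $k$ and is finite over $\C^k$ by
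$(t_1,\dots,t_k)$. Its irreducible components are stable under the weighted
action of $\C^*$. If $a$ has level $k$, then $\gb$ maps $(t_1,\dots,t_n)$ to
$(c_1,\dots,c_k,0,\dots,0)$. Its kernel is therefore the ideal of an irreducible
component of $V_k$, which we denote by $\Sigma_\g$.

In the following lemma, the derivations $\p/\p t_i$ are extended to the field
$\C(x_1,\dots,x_n)$. The matrix $(\p x_i/\p t_j)$ is then the inverse of $H$.

\begin{lma}\label{branches}
Let $a$ have level $k<n$, let $\g$ be an $a$-branch and let $i\leq k$.
\begin{enumerate}
\item For every rational function $g$, we have
$\ord\g(\p g/\p t_i)\geq\ord\g(g)$. If $g\in S$, the constant term of
$\g(\p g/\p t_i)$ is $\p\gb(g)/\p c_i$.
\item The family of the $\mu$ centres, counted with repetitions, is the same for
all $a$ of level $k$.
\item If $x_i$ vanishes on $\Sigma_\g$, then $\ord\g(x_i)\geq\min_{j>k}a_j$.
\end{enumerate}
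\end{lma}

\begin{proof}
Extend $\p/\p c_i$ to $K$, and then to $L$ coefficient by coefficient. We have
$$
\frac{\p}{\p c_i}\circ\g=\g\circ\frac{\p}{\p t_i},\qquad
s\frac{d}{ds}\circ\g=\g\circ\sum_{j>k}a_jt_j\frac{\p}{\p t_j}.
$$
Indeed, these identities hold on $P$, and a derivation extends uniquely to an
algebraic extension. The first one gives (1).

For $g\in S$, the polynomial $\prod_\g(T-\gb(g))$ is the characteristic
polynomial of the multiplication by $g$, evaluated at
$t=(c_1,\dots,c_k,0,\dots,0)$. So it does not depend on $a$. We obtain (2) by
taking for $g$ a linear form that separates the finitely many $K$-points lying
over this value of $t$.

Since $H^{-1}$ is symmetric, the second identity gives
$$
s\frac{d}{ds}\g(x_i)=\sum_{j>k}a_j\,\g\Bigl(t_j\frac{\p x_i}{\p t_j}\Bigr)
=\sum_{j>k}a_jc_js^{a_j}\,\g\Bigl(\frac{\p x_j}{\p t_i}\Bigr).
$$
By (1), the right hand side has order at least $\min_{j>k}a_j$. If
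$\gb(x_i)=0$, the left hand side has the same order as $\g(x_i)$. This proves
(3).
\end{proof}

\subsection{The principal minors of the Hessian matrix}

\begin{lma}\label{indep}
Let $1\leq k\leq l\leq n$, with $w_k<1/2$. Let $\Sigma$ be an irreducible
component of $V_l$ on which $x_1,\dots,x_k$ are algebraically independent. Then
$x_1,\dots,x_k,t_{k+1},\dots,t_l$ are algebraically independent on $\Sigma$. In
particular, $q_k\neq0$ for $k<n$.
\end{lma}

\begin{proof}
Consider the two maps from $\Sigma$ to $\C^l$ given by
$$
\rho=(x_1,\dots,x_k,t_{k+1},\dots,t_l),\qquad
\eta=(t_1,\dots,t_k,-x_{k+1},\dots,-x_l).
$$
As $(t_1,\dots,t_l)$ is finite on $\Sigma$, the map $(\rho,\eta)$ has a Zariski
closed image and is an immersion at a general point. On the smooth part of
$\Sigma$, the function $\psi=f-\sum_{k<j\leq l}x_jt_j$ satisfies
$d\psi=\sum_{i\leq l}\eta_i\,d\rho_i$.

Suppose that $\rho$ is not dominant. Near a general point $x^0$ of $\Sigma$, it
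is a submersion with connected fibres onto a submanifold $B$ of codimension
$e\geq1$. The function $\psi$ is constant on these fibres, so that
$\psi=\psi_0\circ\rho$. Put $b=\rho(x^0)$. At each point of the fibre over $b$,
the covector $\eta$ restricts to $d\psi_0$ on $T_bB$. The covectors with this
property form an affine space $\Pi$ of dimension $e$, directed by the conormal
space of $B$ at $b$. The fibre also has dimension $e$, so its image under $\eta$
is open in $\Pi$. Hence the image of $(\rho,\eta)$ contains $\{b\}\times\Pi$.

Let $\nu$ be a nonzero conormal vector. For each $z\in\C$, there is a point of
$\Sigma$ where $\rho=b$ and $\eta=\eta(x^0)+z\nu$. At these points, $t_j$ is
constant for $j>k$, while $t_i=O(|z|)$ for $i\leq k$, as $z\to\infty$. Since
$w_j\leq1/2<d_k$, Formula (\ref{growth}) gives
$x_j=O(|z|^{w_j/d_k})=o(|z|)$ for all $j$. It follows that
$\nu_{k+1}=\dots=\nu_l=0$. Thus $\sum_{i\leq k}\nu_i\,dx_i$ vanishes on the
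tangent space of $\Sigma$ at the general point $x^0$. This contradicts the
independence of $x_1,\dots,x_k$.

The last assertion is the case $l=n$, where $q_k$ is the Jacobian of $\rho$.
\end{proof}

\begin{cor}\label{minors}
Let $1\leq k\leq l<n$, with $w_k<1/2$, and let $\g$ be an $a$-branch, where $a$
has level $l$. Then $\ord\g(q_k)\geq\ord\g(q_0)$. Equality holds if
$x_1,\dots,x_k$ are algebraically independent on $\Sigma_\g$.
\end{cor}

\begin{proof}
By the formula for the minors of an inverse matrix,
$q_k/q_0=\det(\p x_i/\p t_j)_{i,j\leq k}$. By Lemma \ref{branches}(1), the image
of this function under $\g$ has nonnegative order, and its constant term is
$\det(\p\gb(x_i)/\p c_j)_{i,j\leq k}$. This is the Jacobian of
$(x_1,\dots,x_k,t_{k+1},\dots,t_l)$ with respect to $(t_1,\dots,t_l)$ on
$\Sigma_\g$, and Lemma \ref{indep} applies.
\end{proof}

\section{The Yau number of a weighted homogeneous polynomial}

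Put $\beta_0=0$ and choose rational numbers $\beta_1\leq\dots\leq\beta_n\leq2$
such that $\beta_j\geq1/d_j$ for all $j$. For $0\leq\alpha\leq\beta_n$ and a
nonzero $F\in P$, define
$$
a(\alpha)_j=d_j\max(\beta_j-\alpha,0),\qquad F[\alpha]=v_{a(\alpha)}(F).
$$
This defines a continuous, piecewise affine function of the real variable
$\alpha$, and $F[\beta_n]=0$. On the interval $[\beta_k,\beta_{k+1}]$, it is the
minimum of affine functions indexed by the monomials $t^m$ of $F$. Their slopes
are $-|m|_k$, where $|m|_k=\sum_{j>k}d_jm_j$. For a homogeneous $F$, we
therefore have
\begin{equation}\label{slope}
F[\beta_k]-F[\beta_{k+1}]\leq(\beta_{k+1}-\beta_k)\deg F.
\end{equation}

We call $k$ a \emph{jump} if $\beta_k<\beta_{k+1}$. In that case, $a(\alpha)$
has level $k$ for $\beta_k\leq\alpha<\beta_{k+1}$. If moreover $k\geq1$, then
$1/d_k<2$, so that $w_k<1/2$.

Put $\delta_k=\mu D_k(\beta_{k+1}-\beta_k)$. Since all the entries of $a(0)$ are
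at least $1$, Proposition \ref{corank} and a summation by parts give
\begin{equation}\label{start}
\lambda(f)\leq\Delta[0],\qquad
\sum_{k=0}^{n-1}\delta_k=\mu\sum_{j=1}^n\beta_j(1-2w_j).
\end{equation}
We will show, in several situations, that $\Delta[0]\leq\sum_k\delta_k$. For
$\beta_j=1/d_j$, this implies (\ref{conj}).

\begin{dfn}
An index $0\leq k<n$ is \emph{good} if
$\Delta[\beta_k]-\Delta[\beta_{k+1}]\leq\delta_k$.
\end{dfn}

An index which is not a jump is good. So is the index $0$, by (\ref{slope}).

\subsection{Two criteria for good indices}

Let $\pi_k:\C^n\to\C^k$ be the projection to $(x_1,\dots,x_k)$. We say that an
irreducible component of $V_k$ is \emph{vertical} if its image under $\pi_k$ is
not dense. By Corollary \ref{minors}, these are the only components along which
$q_0$ and $q_k$ can have different orders.

\begin{prp}\label{linear}
Let $1\leq k<n$. Suppose that $\pi_k$ maps each irreducible component of $V_k$
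onto a dense subset of a coordinate subspace of $\C^k$. Then $k$ is good. In
particular, the index $1$ is always good.
\end{prp}

\begin{proof}
For $k=1$ the hypothesis always holds, because the components are stable under
$\C^*$. In general, we may assume that $k$ is a jump. For a branch $\g$ of level
$k$, let $e_\g$ be the codimension of $\pi_k(\Sigma_\g)$ in $\C^k$. By
hypothesis, it is also the number of indices $i\leq k$ such that $x_i$ vanishes
on $\Sigma_\g$. By Lemma \ref{branches}(2), the sum $E=\sum_\g e_\g$ is the same
for all $a$ of level $k$.

Put $X=N(x_1\cdots x_k)$. We will bound the slopes of $(\Delta X)[\alpha]$ from
below and those of $X[\alpha]$ from above.

$\quad1.$ Let $\e=(\e_{ij})_{i\leq k<j}$ be a matrix of indeterminates, where
$\e_{ij}$ has degree $-w_j$. Define $h\in S[\e]$ by
$$
\bigwedge_{i=1}^k\Bigl(dx_i+x_i\sum_{j>k}\e_{ij}\,dx_j\Bigr)
\wedge dt_{k+1}\wedge\dots\wedge dt_n=h\,dx_1\wedge\dots\wedge dx_n.
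$$
Then $h$ is homogeneous of degree $D_k$, and $N(h)\in P[\e]$ is homogeneous of
degree $\mu D_k$. Writing the left hand side in terms of the $dt_l$, we find
\begin{equation}\label{h}
h=q_0\,x_1\cdots x_k\,\det(U+\e W),
\end{equation}
where
$$
U=\Bigl(\frac1{x_i}\frac{\p x_i}{\p t_l}\Bigr)_{i,l\leq k},\qquad
W=\Bigl(\frac{\p x_j}{\p t_l}\Bigr)_{j>k,\ l\leq k}.
$$

$\quad2.$ Let $a$ have level $k$ and let $\g$ be an $a$-branch. By Lemma
\ref{branches}(1), the entries of $\g(U)$ and $\g(W)$ have nonnegative order.
Let $\bar U$ and $\bar W$ be the matrices of their constant terms.

The rows of $\bar W$ are the gradients of the $\gb(x_j)$, $j>k$, with respect to
$c_1,\dots,c_k$. If $i\leq k$ and $\gb(x_i)\neq0$, the $i$-th row of $\bar U$ is
a nonzero multiple of the gradient of $\gb(x_i)$. By the Jacobian criterion,
$\bar U$ has rank $r\geq k-e_\g$, and the rows of $\bar U$ and $\bar W$ together
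span $K^k$.

Choose $r$ independent rows of $\bar U$ and complete them to a basis of $K^k$ by
$k-r$ rows of $\bar W$. Match the latter with the other $k-r$ rows of $\bar U$.
The product of the $\e_{ij}$ over the matched pairs has a nonzero coefficient in
$\det(\bar U+\e\bar W)$. So this polynomial contains a monomial with at most
$e_\g$ factors.

$\quad3.$ Take the product of the images of (\ref{h}) under all the
$a$-branches. The image of $N(h)/(\Delta X)$ in $L[\e]$ has coefficients of
nonnegative order, and its reduction is $\prod_\g\det(\bar U+\e\bar W)$. By Step
2, this reduction contains a monomial in $\e$ with at most $E$ factors. The
coefficient $Y\in P$ of that monomial in $N(h)$ is homogeneous and satisfies
$$
v_a(Y)=v_a(\Delta X),\qquad\deg Y\leq\mu D_k+w_nE.
$$
Hence, for each rational $\alpha$ between $\beta_k$ and $\beta_{k+1}$, we have
$(\Delta X)[\alpha]=\sum_ja(\alpha)_jm_j$ for one of the finitely many monomials
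$t^m$ of degree at most $\mu D_k+w_nE$. On an interval where
$(\Delta X)[\alpha]$ is affine, one such monomial serves for infinitely many
$\alpha$. So all the slopes of $(\Delta X)[\alpha]$ on $[\beta_k,\beta_{k+1}]$
are at least $-\mu D_k-w_nE$.

$\quad4.$ Now take $a=(0,\dots,0,d_{k+1},\dots,d_n)$. Formula (\ref{sum}) and
Lemma \ref{branches}(3) give $v_a(X)\geq d_nE$. This means that every monomial
$t^m$ of $X$ satisfies $|m|_k\geq d_nE$. So all the slopes of $X[\alpha]$ on
$[\beta_k,\beta_{k+1}]$ are at most $-d_nE$.

Since $\Delta[\alpha]=(\Delta X)[\alpha]-X[\alpha]$ and $d_n\geq w_n$, the
slopes of $\Delta[\alpha]$ on this interval are at least $-\mu D_k$. Thus $k$ is
good.
\end{proof}

\begin{prp}\label{reduced}
Let $1\leq k<n$. If $V_k$ is generically reduced along each of its vertical
components, then $k$ is good.
\end{prp}

\begin{proof}
We may assume that $k$ is a jump. For a rational $\alpha$ with
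$\beta_k\leq\alpha<\beta_{k+1}$, we have
\begin{equation}\label{excess}
N(q_k)[\alpha]-\Delta[\alpha]=\sum_\g\ord\g(q_k/q_0),
\end{equation}
where $\g$ runs over the $a(\alpha)$-branches. Their centres do not depend on
$\alpha$. By Corollary \ref{minors}, only those for which $\Sigma_\g$ is
vertical contribute to the sum.

At such a centre, the fibre of the gradient map is reduced, so that
$\gb(q_0)\neq0$. The equations $f_i(x)=c_i$ for $i\leq k$ and $f_j(x)=t_j$ for
$j>k$ then have a unique solution in power series in $t_{k+1},\dots,t_n$ with
constant term $\gb(x)$. Its coefficients are algebraic over $\C(c_1,\dots,c_k)$.
By uniqueness in Hensel's lemma, $\g$ is obtained from it by the substitution
$t_j=c_js^{a(\alpha)_j}$. Distinct monomials cannot cancel in this substitution.
So $\ord\g(q_k/q_0)$ is the minimum of $\sum_ja(\alpha)_jm_j$ over the monomials
of a fixed power series. It is thus a nonincreasing function of $\alpha$.

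By continuity, the left hand side of (\ref{excess}) is nonincreasing on
$[\beta_k,\beta_{k+1}]$. Using (\ref{slope}), we obtain
$$
\Delta[\beta_k]-\Delta[\beta_{k+1}]\leq
N(q_k)[\beta_k]-N(q_k)[\beta_{k+1}]\leq\delta_k,
$$
as required.
\end{proof}

\subsection{The last jumps}

At the end of the path, no hypothesis on the vertical components is needed.

\begin{prp}\label{last}
Let $k\geq1$ be a jump, and suppose that there is no jump $l$ with $k<l<n-1$.
Then $\Delta[\beta_k]\leq\sum_{l\geq k}\delta_l$.
\end{prp}

\begin{proof}
Corollary \ref{minors} and Formulas (\ref{sum}) and (\ref{slope}) give
$$
\Delta[\beta_k]\leq N(q_k)[\beta_k]\leq\delta_k+N(q_k)[\beta_{k+1}].
$$
If $\beta_{k+1}=\beta_n$, the last term is zero and we are done. Otherwise,
$k<n-1$ and $\beta_{k+1}=\beta_{n-1}<\beta_n$. By (\ref{slope}), we have
$N(q_{n-1})[\beta_{n-1}]\leq\delta_{n-1}$. So it is enough to prove that
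\begin{equation}\label{compare}
\ord\g(q_k)\leq\ord\g(q_{n-1})
\end{equation}
for each branch $\g$ of level $n-1$. Here $\Sigma_\g=\{Q=0\}$, where $Q$ is an
irreducible homogeneous factor of $f_n$.

$\bullet$ If $x_1,\dots,x_k$ are algebraically independent on $\Sigma_\g$,
Corollary \ref{minors} gives
$\ord\g(q_k)=\ord\g(q_0)\leq\ord\g(q_{n-1})$.

$\bullet$ Otherwise $Q\in\C[x_1,\dots,x_k]$. Integrating $f_n$, we write
$f=Qu+g$, where $g$ is the restriction of $f$ to $x_n=0$. On the $x_n$-axis, we
have $df=u\,dQ(0)$, and this differential vanishes only at the origin. Hence $Q$
contains a linear term $x_i$, with $i\leq k$, and $u$ contains a monomial
$x_n^b$. From $bw_n=1-w_i>1/2$, we get $b\geq2$.

We may take $Q$ as a new variable in place of $x_i$. This changes neither the
derivations $\p/\p x_j$ for $j>k$, nor the polynomials $q_k$ and $q_{n-1}$. Then
$f=x_iu+g$. Let $g^0$ be the restriction of $g$ to $x_i=0$, a polynomial in
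$n-2$ variables.

Any critical point of $g^0$ extends to a critical point of $f$. Indeed, it
suffices to take $x_i=0$ and to choose $x_n$ so that $u+g_i=0$, which is an
equation of degree $b$ in $x_n$ with constant leading coefficient. So $g^0$ is
admissible. By Lemma \ref{indep}, the minor $\det(g^0_{jl})_{k<j,l<n}$ is not
zero. (For $k=1$, it is the Hessian determinant of $g^0$.)

The last row and the last column of $(f_{jl})_{j,l>k}$ are divisible by $x_i$,
and we find
$$
q_{n-1}=x_iu_{nn},\qquad
q_k\equiv x_i\,u_{nn}\det(g^0_{jl})_{k<j,l<n}\pmod{x_i^2}.
$$
As $u_{nn}$ contains $x_n^{b-2}$, the polynomial $q_k/x_i$ does not vanish
identically on $\Sigma_\g$. Therefore
$\ord\g(q_k)=\ord\g(x_i)\leq\ord\g(q_{n-1})$, which is (\ref{compare}).
\end{proof}

\subsection{The upper estimate}

\begin{prp}\label{main}
Every admissible polynomial in $n\geq2$ variables satisfies (\ref{bound}), for
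all $1\leq k\leq n-1$. Consequently, the conjecture (\ref{conj}) holds whenever
$w_2,\dots,w_{n-1}$ take at most two values. In particular, it holds when
$n\leq4$, and when $f$ has at most two distinct weights.
\end{prp}

\begin{rem}
For $f=x_1^{p_1}+\dots+x_n^{p_n}$, the matrix $H$ is diagonal, and
(\ref{kernel}) gives $\lambda(f)=\sum_i(p_i-2)\prod_{j\neq i}(p_j-1)$. This is
the right hand side of (\ref{conj}). It shows that the estimate is sharp, and it
also covers the case $n=1$.
\end{rem}

\begin{proof}
Take $\beta_1=1/d_1$ and $\beta_n=1/d_n$. Take $\beta_j=1/d_k$ for
$2\leq j\leq k$, and $\beta_j=1/d_{n-1}$ for $k<j<n$. The only possible jumps
are then $0$, $1$, $k$ and $n-1$. The indices $0$ and $1$ are good, by
(\ref{slope}) and Proposition \ref{linear}. If there are jumps greater than $1$,
Proposition \ref{last} applies to the smallest of them. In all cases, we obtain
$\Delta[0]\leq\sum_l\delta_l$, and (\ref{start}) gives (\ref{bound}).

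If $w_2,\dots,w_{n-1}$ take at most two values, we can choose $k$ such that
$w_j=w_k$ for $2\leq j\leq k$ and $w_j=w_{n-1}$ for $k<j<n$. Then (\ref{bound})
is (\ref{conj}).
\end{proof}

\subsection{Arbitrary weights}

\begin{prp}\label{criterion}
Let $f$ be admissible. Suppose that, for each $k$ such that $2\leq k\leq n-3$
and $w_k<w_{k+1}$, one of the following conditions holds:
\begin{enumerate}
\item $\pi_k$ maps each irreducible component of $V_k$ onto a dense subset of a
coordinate subspace;
\item $V_k$ is generically reduced along each of its vertical components.
\end{enumerate}
Then $f$ satisfies (\ref{conj}).
\end{prp}

\begin{rem}
Both conditions hold if the restriction of $f$ to $x_1=\dots=x_k=0$ has an
isolated singularity. Indeed, $\pi_k$ is then finite on $V_k$, so that no
component is vertical.
\end{rem}

\begin{proof}
By Proposition \ref{main}, we may assume that $n\geq5$. Take $\beta_j=1/d_j$
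for all $j$. By Propositions \ref{linear} and \ref{reduced}, all the indices
$k\leq n-3$ are good. If there are jumps among $n-2$ and $n-1$, Proposition
\ref{last} applies to the smaller one. We conclude with (\ref{start}).
\end{proof}

A \emph{sum of chains and loops} is a polynomial
$f=\sum_{i=1}^nx_i^{p_i}x_{\sigma(i)}$, with all $p_i\geq2$. Here $\sigma$ is an
injective map without fixed points from a subset of $\{1,\dots,n\}$ to
$\{1,\dots,n\}$, and the factor $x_{\sigma(i)}$ is omitted when $\sigma(i)$ is
not defined. These are the invertible polynomials classified in \cite{KS}. They
are admissible, once the variables are ordered by weight.

\begin{cor}\label{invertible}
The conjecture (\ref{conj}) holds for every sum of chains and loops, in any
number of variables.
\end{cor}

\begin{proof}
We check condition (1) of Proposition \ref{criterion}. Let $y$ be a general
point of a component $\Sigma$ of $V_k$, and let $I=\{i\mid y_i\neq0\}$. Let $F$
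be the restriction of $f$ to the coordinate subspace $\C^I$, and let $R$ be the
set of indices $j>k$ such that $x_j$ occurs in $F$.

For $j>k$ outside $R$, the restriction of $f_j$ to $\C^I$ is zero or a monomial.
Since it vanishes at $y$, it is zero. So, near $y$, the variety $\Sigma$ is
defined in $\C^I$ by the equations $F_j=0$, $j\in R$. By the implicit function
theorem, it suffices to show that the matrix $(F_{jl}(y))_{j,l\in R}$ is
invertible.

As $F_j(y)=0$, each variable $x_j$ with $j\in R$ occurs in exactly two monomials
of $F$. The set $R$ contains no cycle of $\sigma$: the exponent matrix of a loop
is invertible, so a loop has no critical point with all coordinates nonzero.
Hence $R$ is a disjoint union of maximal paths $j_1\mapsto\dots\mapsto j_r$ of
$\sigma$, and our matrix has one diagonal block for each path.

In the variables of such a path, the monomials of $F$ that involve them have
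exponents
$$
m_0=\mathbf e_1,\qquad m_l=p_{j_l}\mathbf e_l+\mathbf e_{l+1}\ \ (0<l<r),\qquad
m_r=p_{j_r}\mathbf e_r,
$$
where $\mathbf e_1,\dots,\mathbf e_r$ is the standard basis. Let $M_l\neq0$ be
the values of these monomials at $y$. The equations $F_j(y)=0$ say that
$\sum_lM_lm_l=0$, and this is the only linear relation between the $m_l$, up to
a scalar.

In logarithmic coordinates, the block is the map
$u\mapsto\sum_lM_l\langle m_l,u\rangle m_l$. If $u$ is in its kernel, all the
$\langle m_l,u\rangle$ are therefore equal to the same number $\kappa$. It
follows successively that $u_1,\dots,u_r$ are integer multiples of $\kappa$. The
last equation, $p_{j_r}u_r=\kappa$, then forces $\kappa=0$, so that $u=0$.
\end{proof}

\section{The case of equality for homogeneous polynomials}\label{homog}

In this section, $f$ is a form of degree $d\geq3$ with an isolated singularity,
and degrees are the ordinary ones.

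\begin{prp}\label{fermat}
We have $\lambda(f)\leq n(d-2)(d-1)^{n-1}$. Equality holds if and only if
$f=x_1^d+\dots+x_n^d$ in suitable linear coordinates.
\end{prp}

\begin{proof}
The discriminant is a form of degree $\mu n(d-2)/(d-1)=n(d-2)(d-1)^{n-1}$ in the
variables $t_i$, so the inequality follows from Proposition \ref{corank}. We
have seen that the Fermat polynomial gives equality. Suppose, conversely, that
equality holds.

$\quad1.$ We first count the linear vector fields that preserve the ideal
$J=(f_1,\dots,f_n)$. Choose homogeneous bases of $\ker H_A$ and of a graded
complement, and lift them to a basis of the $P$-module $S^n$. In the target of
$H$, take the basis formed by the images of the lifts of the complement,
together with lifts of a homogeneous basis of the cokernel of $H_A$.

In these bases, $H$ is block triangular. One diagonal block is the identity. The
other is a matrix $H'$ of size $\lambda(f)$, with homogeneous entries in
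$(t_1,\dots,t_n)$, and $\det H'$ is a nonzero constant multiple of $\Delta$.
Since $\Delta$ has degree $\lambda(f)$ in the $t_i$, some term of the expansion
of $\det H'$ is a product of nonzero linear entries.

This term gives a bijection between our bases of the kernel and of the cokernel.
It matches a vector of degree $e$ with a vector of degree $e'$, where
$e+d-2=e'+d-1$. The cokernel has dimension $n$ in degree $0$, because $d\geq3$.
Hence the kernel has dimension $n$ in degree $1$. In other words, the linear
vector fields $\xi$ such that $\xi(J)\subset J$ form a space of dimension $n$.

$\quad2.$ The map $\xi\mapsto\xi(f)$ is injective on linear vector fields.
Indeed, the $f_i$ form a regular sequence, so their syzygies are generated by
the Koszul syzygies, which have degree $d-1\geq2$. If $\xi$ preserves $J$, the
partial derivatives of $\xi(f)$ are linear combinations of the $f_i$. So there
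is an endomorphism $M$ of $\C^n$ such that $\p_u(\xi(f))=\p_{Mu}f$ for all
$u\in\C^n$, and $M$ determines $\xi(f)$.

Let $\Theta$ be the symmetric $d$-linear form of $f$. By the symmetry of second
derivatives, $M$ belongs to
$$
Z=\{M\mid\Theta(Mu,v,\dots)=\Theta(u,Mv,\dots)\hbox{ identically}\}.
$$
Thus $\dim Z\geq n$.

$\quad3.$ The space $Z$ is the centre of $f$ in the sense of \cite{H}, and we
recall the standard argument. An element of $Z$ can be moved from any argument
of $\Theta$ to any other. As there are at least three arguments, we have, for
$M,M'\in Z$,
$$
\Theta(MM'u,v,z,\dots)=\Theta(u,M'v,Mz,\dots)=\Theta(M'Mu,v,z,\dots).
$$
The $f_i$ are linearly independent, so $MM'=M'M$. It follows that $Z$ is a
commutative algebra. If $M\in Z$ satisfies $M^2=0$, then
$\Theta(Mu,Mu,\dots)=0$. So $Mu$ is a critical point of $f$ for every $u$, and
$M=0$.

Hence $Z$ is a reduced commutative algebra of endomorphisms of $\C^n$, of
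dimension at least $n$. It is therefore the algebra of all diagonal matrices in
some basis $u_1,\dots,u_n$. Using the projections onto these vectors, we get
$\Theta(u_i,u_j,\dots)=0$ for $i\neq j$. In this basis, $f$ is a sum of $d$-th
powers of the coordinates, with nonzero coefficients.
\end{proof}

\end{document}
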